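\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cA}{\mathcal A}
\newcommand{\Si}{\Sigma}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\wh}{\widehat}
\newcommand{\area}{\operatorname{area}}
\newcommand{\VG}{\operatorname{\it VG}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The Alexander body and the virtual crossing number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57K12, Secondary: 57K14, 57K31}
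\keywords{Virtual links, virtual crossing number, twisted Alexander polynomials, Thurston norm}

\begin{abstract}
To a virtual link $K$ we associate a convex set $\cA_K$, built from twisted Alexander polynomials of its minimal genus representative, and we derive from it a lower bound $\nu(K)$ for the virtual crossing number $v(K)$. This bound is at least the genus $g(K)$, and it is at least every bound given by the twisted virtual Alexander polynomials of Boden, Dies, Gaudreau, Gerlings, Harper and Nicas. It equals $v(K)$ whenever $v(K)\le g(K)+1$. In genus one we show that $v(K)\ge\area\cA_K$, and that every centrally symmetric lattice polygon occurs with equality. A geometric counterpart $W_K$ of $\cA_K$ satisfies $\area W_K\le v(K)\le\frac43\area W_K$ for all virtual links of genus one, and both constants are optimal.
\end{abstract}
\maketitle

\section*{Introduction}

The virtual crossing number $v(K)$ of a virtual link $K$ is the least number of virtual crossings in a diagram of $K$. Afanasiev and Manturov \cite{AM} bounded it below by the degree of the generalized Alexander polynomial. Boden, Dies, Gaudreau, Gerlings, Harper and Nicas extended this bound to an arbitrary $n$-dimensional representation $\varrho$ of the virtual knot group $\VG_K$. They defined a normalized twisted polynomial $\wh H_K^\varrho(s,t,q)$ and proved in \cite[Theorem 9.5]{Six} that
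\begin{equation}\label{old}
\deg_{q^{\pm1}}\wh H^\varrho_K\le n\,v(K).
\end{equation}
Other lower bounds come from the arrow and extended bracket polynomials \cite{DK2,Kau}, the writhe and intersection polynomials \cite{ST,HNNS}, and parity \cite{Man1}. To our knowledge, none of these bounds is known to have a converse. The inequality \eqref{old} says nothing about the Kishino knot, or about any knot that is null-homologous in its supporting surface.

In this paper we strengthen \eqref{old} and prove converses. Let $L\subset\Si\times I$ be the minimal genus representative of $K$. We collect twisted Alexander polynomials of $L$, both in $\Si\times I$ and in $\Si\times S^1$, into a convex set $\cA_K\subset H_1(\Si;\RR)$ that we call the \emph{Alexander body}. The inequality \eqref{old} concerns the extent of $\cA_K$ in a single direction. Using the whole body together with the intersection form, we define an integer $\nu(K)$, and Theorem \ref{main} shows that
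$$\max\Big\{g(K),\ \tfrac1n\deg_{q^{\pm1}}\wh H^\varrho_K\Big\}\le\nu(K)\le v(K)$$
for every $\varrho$. Theorem \ref{converse} shows that twisted Alexander polynomials decide whether $v(K)=g(K)$. Consequently
$$\nu(K)=v(K)\quad\text{whenever}\quad v(K)\le g(K)+1,$$
and in particular whenever $v(K)\le2$.

In genus one the bound becomes an area. The Alexander body lies in a geometrically defined \emph{wrapping body} $W_K$, and Theorem \ref{torus} shows that every virtual link of genus one satisfies
$$\area\cA_K\le\area W_K\le v(K)\le\tfrac43\area W_K.$$
By Theorem \ref{realize}, every centrally symmetric lattice polygon is, up to translation, the Alexander body of a knot for which the first two inequalities are equalities. These knots include examples with arbitrarily large $v(K)$ on which \eqref{old} is vacuous for all $\varrho$.

One would like to have $v(K)=\nu(K)$ in general, or at least $v(K)=\area W_K$ in genus one. Both statements are false. Example \ref{hexagon} attains the constant $\frac43$, and Theorem \ref{limit} gives links of genus one with $\nu(K)=2$ and $v(K)$ arbitrarily large.

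Several ingredients are due to others. The untwisted form of our polynomial in $\Si\times I$ is that of Carter, Silver and Williams \cite{CSW}, who used it to bound the genus. Intersection numbers of cycles are counted at virtual crossings in \cite{ST,HNNS}. Lifting a diagram to a cover in order to lower its genus is an idea of Manturov \cite{Man2} and of Boden and Rushworth \cite{BR}. Our flow polytopes are essentially the dual balls of the intersection norms of \cite{CD}, and products of lengths of dual curves are used to estimate crossing numbers of graphs in \cite{HC}. We rely on the theorem of Friedl and Vidussi \cite{FV} that twisted Alexander polynomials detect the Thurston norm, and on Schrijver's decomposition theorem \cite{Sch}.

\section{Links in thickened surfaces}\label{s1}

In this section we fix conventions and attach a polytope to each diagram.

All links are oriented. Both $g$ and $v$ vanish on classical links and are additive under split union, so \emph{we assume throughout that $K$ is non-split and non-classical}. A representative of $K$ is a link $L\subset\Si\times I$, with $\Si$ closed, connected and oriented. A \emph{diagram of $L$} is a generic projection to $\Si$ of any link isotopic to $L$.

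The representative is \emph{minimal} if every diagram meets every essential simple closed curve. If it is not minimal then, as $K$ is non-split, some diagram misses a non-separating curve, and surgery on that curve gives a representative of smaller genus. By Kuperberg's theorem \cite{Kup}, the minimal representative is unique up to isotopy and orientation-preserving homeomorphism of $\Si$, and its genus is $g(K)$. All its diagrams are cellular, meaning that their faces are discs. Conversely, a link in a thickened surface of positive genus all of whose diagrams are cellular is the minimal representative of a non-split, non-classical virtual link.

Unless we say otherwise, $L\subset\Si\times I$ is minimal and $g=g(K)$. We write $\ell=[L]\in H_1(\Si)$, and $x\cdot y$ for the intersection form.

We regard a diagram $D$ as an oriented graph whose vertices are the crossings, and we add vertices of valence two when convenient. For a cycle $x\in H_1(D;\RR)$ and a point $p$ inside an edge, let $x(p)$ be the coefficient of that edge in $x$. The \emph{flow polytope} of $D$ is
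$$F_D=\{[x]\in H_1(\Si;\RR)\mid x\in H_1(D;\RR),\ 0\le x(p)\le1\text{ for all }p\}.$$
For $\al\in H^1(\Si;\ZZ)$, let $i_D(\al)$ be the least number of points in which $D$ meets an embedded oriented multicurve that is dual to $\al$ and avoids the vertices.

\begin{lemma}\label{dual}
$F_D=\{x\mid\ |\al(2x-[D])|\le i_D(\al)\text{ for all }\al\in H^1(\Si;\ZZ)\}$.
\end{lemma}

\begin{proof}
For a cycle $x$, the number $\al(2x-[D])$ is a sum of terms $\pm(2x(p)-1)$ over the points $p$ at which a dual curve meets $D$. So $F_D$ satisfies the inequalities.

Conversely, $2F_D-[D]$ is the image of the unit ball of the supremum norm on $H_1(D;\RR)$. By linear programming duality, the maximum of $\al$ on this set is the least value of $\sum_e|c(e)|$ over real cochains $c$ on $D$ representing $\al|_D$. The least value is attained by a rational $c$. Choose $m>0$ with $mc$ integral, and represent $m\al$ by a map $\Si\to S^1$ that wraps each edge $e$ monotonically $mc(e)$ times. The preimage of a regular value shows that $i_D(m\al)\le m\sum_e|c(e)|$. Thus the stated inequalities imply all rational supporting inequalities of $F_D$.
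\end{proof}

\begin{definition}
The \emph{wrapping body} of $K$ is $W_K=\bigcap_DF_D$, where $D$ runs over all diagrams of $L$.
\end{definition}

A \emph{spanning annulus} is a properly embedded annulus in $\Si\times I$, transverse to $L$, with essential core and with one boundary curve on each of $\Si\times0$ and $\Si\times1$. We will use Waldhausen's lemma \cite[Lemma 3.4]{Wal}. It states that, for a compact surface $S$, a disjoint union of spanning annuli in $S\times I$ and of discs meeting $\partial S\times I$ in two vertical arcs can be made vertical by an isotopy fixing $S\times0\cup\partial S\times I$. In particular, every spanning annulus meets a minimal representative.

\section{Marked diagrams}\label{s2}

In this section we isolate a property of virtual crossings that survives the passage to the minimal surface.

\begin{definition}
A diagram $D$ on an oriented surface is \emph{$k$-marked} if there are points $p_1,r_1,\dots,p_k,r_k$ inside its edges such that
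\begin{equation}\label{mark}
x\cdot y=\sum_{j=1}^k\big(x(p_j)y(r_j)-x(r_j)y(p_j)\big)\qquad\text{for all }x,y\in H_1(D;\RR).
\end{equation}
\end{definition}

\begin{lemma}\label{planar}
If $D$ has the same Gauss diagram as a planar diagram with $k$ virtual crossings, then $D$ is $k$-marked.
\end{lemma}

\begin{proof}
The planar diagram is the image of $D$ under an orientation-preserving immersion of a regular neighborhood of $D$. The images of $x$ and $y$ have intersection number zero in the plane. Intersections inside the neighborhood contribute $x\cdot y$. If $p_j,r_j$ are the two preimages of the $j$-th virtual crossing, suitably ordered, then that crossing contributes minus the $j$-th term of \eqref{mark}.
\end{proof}

\begin{proposition}\label{key}
The minimal representative of $K$ has a $v(K)$-marked diagram.
\end{proposition}

\begin{proof}
By Lemma \ref{planar}, some representative $L_1\subset S\times I$ has a $v(K)$-marked diagram $D$. We may assume that $L_1$ projects to $D$. If $L_1$ is not minimal, it is isotopic to a link $L_2\subset S_0\times I$, where $S_0$ is the complement of a non-separating curve. It suffices to find a $v(K)$-marked diagram of the resulting destabilization.

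Let $\wh S\to S$ be the covering corresponding to $\pi_1S_0$. Then $S_0$ lifts to a subsurface of $\wh S$ whose complement consists of two half-open annuli, and adding a point at each end of $\wh S$ gives the destabilized surface. Lift $L_2$ together with $S_0$, and then lift the isotopy from $L_2$ to $L_1$. This yields a diagram $\wh D\subset\wh S$ of the destabilized link, and the map $\wh D\to D$ is bijective away from the crossings of $D$. So the marked points lift uniquely.

Two cycles in $\wh D$ are homologous in $\wh S$ to cycles in the lift of $S_0$, on which the covering is an orientation-preserving embedding. Hence they have the same intersection number as their images in $D$. They also have the same coefficients at the marked points. Thus \eqref{mark} holds for $\wh D$.
\end{proof}

\begin{lemma}\label{two}
Let $E$ be a $k$-marked diagram.
\begin{enumerate}
\item[(i)] If $x,x',y,y'\in F_E$, then $|(x-x')\cdot(y-y')|\le2k$.
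\item[(ii)] If $C_1,\dots,C_m$ are closed walks in $E$ that together use each edge at most once, then $\sum_{i<j}|C_i\cdot C_j|\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), all coefficients of the two differences lie in $[-1,1]$, so each term of \eqref{mark} has absolute value at most $2$. In (ii), each marked pair contributes to at most one of the numbers $C_i\cdot C_j$, and it contributes $\pm1$.
\end{proof}

\section{The Alexander body}\label{s3}

In this section we introduce two families of twisted Alexander polynomials and compare the first with $\wh H^\varrho_K$. Both are defined for any representative, minimal or not.

\subsection*{Polynomials in $\Si\times I$}
Let $X$ be the exterior of $L$, and identify $\Si$ with $\Si\times1$. Given a diagram $D$, join a base point of $\Si$ to each vertex by a path. Each edge $e$ then determines a loop $\ga_e\in\pi_1\Si$ and a meridian $y_e$ at its initial vertex. The meridian at its terminal vertex is $\bar y_e=\ga_e^{-1}y_e\ga_e$. As in \cite[\S2]{CSW}, the group $\pi_1X$ is generated by $\pi_1\Si$ and the $y_e$, subject to the Wirtinger relations
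\begin{equation}\label{wirt}
y_{e'}=\bar y_e,\qquad y_{f'}=\bar y_e^{\,\varepsilon}\,\bar y_f\,\bar y_e^{\,-\varepsilon}.
\end{equation}
Here a crossing of sign $\varepsilon$ has incoming and outgoing over-edges $e,e'$ and under-edges $f,f'$. At a vertex of valence two only the first relation occurs. Thus there is one relation $y_e=w_e$ for each edge $e$.

Let $\FF$ be a field and $\rho\colon\pi_1X\to GL_n(\FF)$ a representation. Write the elements of the group ring $\FF[H_1\Si]$ as $\sum a_hz^h$. Let $B$ be the Fox matrix $(\partial w_e/\partial y_f)$ evaluated under $\ga\mapsto\rho(\ga)z^{-[\ga]}$, where $[\ga]$ is the image of $\ga$ in $H_1(\Si)$. Set
$$\Delta^\rho=\det(I-B)\in\FF[H_1\Si].$$

\begin{proposition}\label{support}
Up to a factor in $\FF^*$, the polynomial $\Delta^\rho$ does not depend on the diagram. If $z^h$ occurs in $\Delta^\rho$, then $h/n\in F_D$ for every diagram $D$ of $L$.
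\end{proposition}

\begin{proof}
Changing the paths conjugates $B$ by a block diagonal matrix, and subdividing an edge does not change $\det(I-B)$. Consider a Reidemeister move on $m$ strands in a disc. Put vertices where $D$ meets the boundary of the disc, make sure that each strand has a vertex in the interior, and choose the paths so that $\ga_e=1$ for all edges in the disc.

View $I-B$ as a system of linear equations, with one block of unknowns for each edge. The equations coming from vertices in the interior of the disc have coefficients in $\FF$, and their solutions are the crossed homomorphisms from the group of the tangle to $\FF^n$. This group is free of rank $m$, is generated by boundary meridians, and is unchanged by the move. These equations involve $mn$ more unknowns than there are equations. So they are independent, they determine the interior unknowns from the boundary ones, and they impose the same relations on the boundary unknowns before and after the move. The interior unknowns occur in no other equation. Hence row operations over $\FF$ show that the two determinants agree up to a factor in $\FF^*$.

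The block $B_{ef}$ is $z^{[\ga_f]}$ times a matrix over $\FF$, and it vanishes unless $f$ ends where $e$ begins. Expand $\det(I-B)$ as a signed sum of principal minors of $B$. Suppose a nonzero minor uses $x(e)$ of the $n$ indices belonging to each edge $e$. Then $0\le x(e)\le n$, and at each vertex the minor uses equally many incoming and outgoing indices. So $x$ is a cycle, the minor is a multiple of $z^{[x]}$, and $[x]/n\in F_D$.
\end{proof}

\begin{proposition}\label{compare}
Let $\varrho\colon\VG_K\to GL_n(R)$ be a representation over a unique factorization domain. There are a representation $\rho$ of $\pi_1X$ of dimension $n$ and a choice of sign such that, up to a factor not involving $q$, the polynomial $\wh H_K^\varrho$ is obtained from $\Delta^\rho$ by the substitution $z^h\mapsto q^{\pm h\cdot\ell}$.
\end{proposition}

\begin{proof}
We recall the definition from \cite[\S\S4, 8, 9]{Six}. If $K$ is the closure of a virtual braid $\beta$, then $\VG_K=\langle x_i,s,q\mid x_i=x_i^\beta,\ [s,q]=1\rangle$. The braid generators $\sigma_i$ and $\tau_i$ send $(x_i,x_{i+1})$ to
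$$(sx_{i+1}s^{-1},\ x_{i+1}x_isx_{i+1}^{-1}s^{-1})\qquad\text{and}\qquad(qx_{i+1}q^{-1},\ q^{-1}x_iq).$$
Then $\wh H^\varrho_K=\pm\det(I-\Psi)$, where $\Psi$ is the matrix $(\partial x_i^\beta/\partial x_j)$ evaluated under $x_i\mapsto t\varrho(x_i)$, $s\mapsto s\varrho(s)$, $q\mapsto q\varrho(q)$. A change of $\beta$ alters this only by a factor not involving $q$. By the braiding process of \cite[\S4]{Kam}, we may therefore assume that the closure of $\beta$ has the same Gauss diagram as a diagram $D$ of $L$.

Put $y_i=s^ix_is^{1-i}$ and $u=qs^{-1}$ (compare \cite{Five}). This change of generators conjugates $\Psi$. Now $\sigma_i$ and $\tau_i$ send $(y_i,y_{i+1})$ to
$$(y_{i+1},\ y_{i+1}y_iy_{i+1}^{-1})\qquad\text{and}\qquad(uy_{i+1}u^{-1},\ u^{-1}y_iu).$$
By the chain rule, we may introduce one generator for each edge of $D$ without changing the determinant. The relations become \eqref{wirt}, with $\ga_e$ replaced by $u^{c(e)}$, where $c(e)$ is the signed number of virtual crossings on $e$. They may be solved for the incoming meridians rather than the outgoing ones. This replaces $B$ by $B^{-1}$, which multiplies the determinant by a constant times $z^{-n\ell}$. That factor is harmless because $\ell\cdot\ell=0$.

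Apply \eqref{mark}, for the marking given by the closed braid, to a cycle $x$ and the cycle $D$ itself. It shows that $c(x)=\pm[x]\cdot\ell$. So $c$ differs from $e\mapsto\pm[\ga_e]\cdot\ell$ by a coboundary, which we remove by conjugating the generators at each vertex by a power of $u$. We obtain a homomorphism $\pi_1X\to\VG_K$ sending $y_e$ to $y_e$ and $\ga\in\pi_1\Si$ to $u^{\pm[\ga]\cdot\ell}$. The evaluation sends $y_e$ to $st\varrho(y_e)$ and $u$ to $qs^{-1}\varrho(u)$. Setting $q=1$ in it gives the required $\rho$, over the fraction field of $R[s,t]$.
\end{proof}

\subsection*{Polynomials in $\Si\times S^1$}
Let $M$ be the exterior of $L$ in $\Si\times S^1$, obtained by gluing the top of $X$ to its bottom. We pull back classes $\al\in H^1(\Si)$ to $M$. For $\rho\colon\pi_1M\to GL_n(\CC)$, let $\tau(M,\al,\rho)\in\CC(t)$ be the twisted Alexander polynomial in the normalization of \cite{FV}, and set
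$$\|\al\|=\sup_\rho\tfrac1n\deg\tau(M,\al,\rho),\qquad\|0\|=0.$$
Recall that the Thurston norm of $\al$ is the least value of $\chi_-(S)=\sum_i\max\{0,-\chi(S_i)\}$ over properly embedded surfaces $S$ dual to $\al$, where the $S_i$ are the components of $S$.

\begin{theorem}[Friedl--Kim \cite{FK}, Friedl--Vidussi {\cite[Theorems 1.1, 1.2]{FV}}]\label{fv}
For an irreducible orientable $3$-manifold with nonempty toroidal boundary, the supremum above equals the Thurston norm. It is attained, for all classes at once, by a representation with finite image.
\end{theorem}

This applies to $M$. Indeed $X$ is irreducible because $K$ is non-split and non-classical, and $M$ is obtained from $X$ by gluing incompressible surfaces. In particular $\|\cdot\|$ extends to a seminorm on $H^1(\Si;\RR)$. Put
$$T_K=\{x\in H_1(\Si;\RR)\mid\ |\al(2x-\ell)|\le\|\al\|\text{ for all }\al\}.$$
As $2T_K-\ell$ is the dual unit ball, the values of $\al$ on $T_K$ fill an interval of length $\|\al\|$.

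\begin{definition}
The \emph{Alexander body} $\cA_K$ is the smallest closed convex subset of $H_1(\Si;\RR)$ that is symmetric about $\ell/2$ and contains $0$, the set $T_K$, and every point $h/n$ such that $z^h$ occurs in $\Delta^\rho$ for some $\rho$ of dimension $n$. Here $L$ is the minimal representative.
\end{definition}

\begin{proposition}\label{contain}
$\cA_K\subset W_K$.
\end{proposition}

\begin{proof}
Each $F_D$ is closed, convex and symmetric about $\ell/2$, and it contains $0$. It contains the points $h/n$ by Proposition \ref{support}. If a multicurve $c$ dual to $\al$ meets $D$ in $m$ points, then $c\times S^1$ gives a union of tori with $m$ holes in $M$. So $\|\al\|\le i_D(\al)$, and $T_K\subset F_D$ by Lemma \ref{dual}.
\end{proof}

\section{A lower bound for the virtual crossing number}\label{s4}

In this section we define $\nu(K)$ and show that it improves on \eqref{old}. We begin with classes of small norm.

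\begin{lemma}\label{small}
Let $L$ be any representative of $K$. A class $\al\in H^1(\Si;\ZZ)$ with $\|\al\|\le1$ is dual to a union of disjoint spanning annuli that meets $L$ in at most $\|\al\|$ points.
\end{lemma}

\begin{proof}
Let $S\subset M$ be dual to $\al$ with $\chi_-(S)=\|\al\|$. Cap off the inessential curves of $\partial S$. Since $\al$ vanishes on meridians, the remaining curves on each boundary torus are either meridians or have signed sum zero. In the second case, remove them by joining adjacent oppositely oriented curves with annuli. Next compress $S$ along innermost discs in $\Si_0=\Si\times0$ until every curve of $S\cap\Si_0$ is essential in $\Si_0$. These operations preserve the class of $S$ and do not increase $\chi_-$.

Let $S_1$ be a component of $S$ that meets $\Si_0$, with genus $h$ and $m$ boundary curves. Adding meridian discs gives a closed surface that contains a curve essential in $\Si\times S^1$. So $h\ge1$, and $2h-2+m=\chi_-(S_1)\le1$. The closed surface is therefore a torus meeting $L$ in $\chi_-(S_1)$ points, and $\Si_0$ cuts it into annuli.

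The multicurve $S\cap\Si_0$ is dual to $\al$. Annuli with both ends on the same side of $\Si\times I$ contribute nothing to its homology class, and we discard them. The remaining annuli are as required.
\end{proof}

\begin{corollary}\label{nondeg}
A representative is minimal if and only if $\|\cdot\|$ is nondegenerate. In that case $T_K$ has nonempty interior, and each integral class of norm one is dual to a single spanning annulus meeting $L$ once.
\end{corollary}

\begin{proof}
A non-separating curve missed by a diagram is dual to a class of norm zero. In a minimal representative every spanning annulus meets $L$. So Lemma \ref{small} gives the last assertion and shows that no nonzero integral class has norm zero. The null space of a seminorm that is integral on the lattice is spanned by integral classes \cite{Thu}.
\end{proof}

\begin{definition}
Let $\nu(K)$ be the least $k$ such that $\cA_K\subset F_E$ for some $k$-marked diagram $E$ on $\Si$. The diagram $E$ may represent any link, so $\nu(K)$ depends only on the convex set $\cA_K$.
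\end{definition}

\begin{theorem}\label{main}
We have $g(K)\le\nu(K)\le v(K)$, and
\begin{equation}\label{quad}
\tfrac12\,|(2x-\ell)\cdot(2y-\ell)|\le\nu(K)\qquad\text{for all }x,y\in\cA_K.
\end{equation}
In particular, $\deg_{q^{\pm1}}\wh H_K^\varrho\le n\,\nu(K)$ for every $n$-dimensional representation $\varrho$ of $\VG_K$.
\end{theorem}

\begin{proof}
Propositions \ref{key} and \ref{contain} give $\nu(K)\le v(K)$. Let $E$ be $k$-marked with $\cA_K\subset F_E$. Since $T_K$ has interior, $H_1(E;\RR)$ surjects onto $H_1(\Si;\RR)$. So the left side of \eqref{mark} is a form of rank $2g$, while the right side has rank at most $2k$. Thus $k\ge g$.

The points $\ell-x$ and $\ell-y$ lie in $\cA_K$, so \eqref{quad} follows from Lemma \ref{two}(i). Taking $y=\ell$ gives $|x\cdot\ell|\le\nu(K)$. By Proposition \ref{compare}, every exponent of $q$ in $\wh H^\varrho_K$ has the form $\pm n\,x\cdot\ell$ with $x\in\cA_K$.
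\end{proof}

\begin{example}
The Kishino knot has trivial virtual knot group \cite[\S2]{Six}, so \eqref{old} gives no information about it. It has genus two \cite{DK1} and a diagram with two virtual crossings, so $\nu=v=2$.
\end{example}

\section{Virtual links with $v(K)=g(K)$}\label{s5}

In this section we prove a converse to Theorem \ref{main}. The first step is to make two systems of annuli vertical at the same time.

\begin{lemma}\label{vertical}
Let $U$ and $V$ each be a union of disjoint spanning annuli, and suppose that no core of $U$ is homotopic, with either orientation, to a core of $V$. Then there is a diagram $D$ of $L$ such that the core of each annulus $A$ of $U$ or $V$ is homotopic to a simple closed curve meeting $D$ in at most $|A\cap L|$ points.
\end{lemma}

\begin{proof}
Make $U$ and $V$ transverse, with $U\cap V$ disjoint from $L$. A circle of $U\cap V$ that is essential in one annulus is essential in the other, which the hypothesis excludes. So each component of $U\cap V$ is either a spanning arc or a curve that cuts off a disc from each system. The second kind consists of circles and of arcs with both ends on the same side of $\Si\times I$.

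Suppose there is a curve of the second kind. Call a disc that is cut off \emph{innermost} if its interior misses the other system. Among all innermost discs, in either system, choose one $\delta$ that meets $L$ least often, say $\delta\subset U$. The disc $\delta'\subset V$ cut off by the same curve contains an innermost disc, so $|\delta'\cap L|\ge|\delta\cap L|$. Replace $\delta'$ by a parallel copy of $\delta$. The new $V$ is again a union of disjoint spanning annuli, with the same cores up to homotopy. No annulus meets $L$ more often than before, and $U\cap V$ has fewer components. We may therefore assume that $U\cap V$ consists of spanning arcs.

By Waldhausen's lemma, an ambient isotopy makes $U$ vertical. A further isotopy preserving $U$ makes the arcs of $U\cap V$ vertical. Cut along $U$ and apply the lemma again to the pieces of $V$. Now both systems are vertical, and a generic projection of the isotoped link is the required diagram.
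\end{proof}

\begin{lemma}\label{chords}
Let $D$ be a cellular diagram. Pairwise non-parallel simple closed curves that each meet $D$ once can be isotoped so that each still meets $D$ once and any two meet in at most one point.
\end{lemma}

\begin{proof}
Cut $\Si$ along $D$ and realize the faces as convex polygons. Each curve becomes an arc in one polygon, joining two sides that are glued to each other. Non-parallel curves cross different edges. Replace each arc by the straight chord between the midpoints of its two sides.
\end{proof}

\begin{theorem}\label{converse}
The following are equivalent.
\begin{enumerate}
\item[(i)] $v(K)=g(K)$.
\item[(ii)] $\nu(K)=g(K)$.
\item[(iii)] $H^1(\Si;\ZZ)$ has a symplectic basis consisting of classes $\al$ with $\|\al\|=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{main} shows that (i) implies (ii).

Assume (ii), and let $E$ be $g$-marked with $\cA_K\subset F_E$. The cokernel of $H_1(E;\ZZ)\to H_1(\Si;\ZZ)$ is finite, and it embeds in the torsion-free group $H_1(\Si,E)\cong H^1(\Si\smallsetminus E)$. So this map is onto.

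Let $\mu\colon H_1(E;\ZZ)\to\ZZ^{2g}$ record the coefficients at the marked points. By \eqref{mark}, it pulls the standard symplectic form back to the intersection form, which has rank $2g$. Hence $\mu$ has rank $2g$, and its kernel is the radical of the intersection form. So $\mu$ induces a map $H_1(\Si;\ZZ)\to\ZZ^{2g}$ that preserves the forms. Both forms are unimodular, so this map is an isomorphism, and its coordinates are a symplectic basis of $H^1(\Si;\ZZ)$. Each coordinate takes values in $[0,1]$ on $F_E\supset T_K$, and therefore has norm at most one. By Corollary \ref{nondeg}, (iii) holds.

Assume (iii). By Corollary \ref{nondeg} there are spanning annuli $A_1,\dots,A_g$ and $A_1',\dots,A_g'$, each meeting $L$ once, whose cores $a_i,a_i'$ form a symplectic basis of $H_1(\Si;\ZZ)$.

Suppose that $A_1,\dots,A_{j-1}$ are disjoint, and apply Lemma \ref{vertical} to their union and $A_j$. We obtain a diagram that meets curves homotopic to $a_1,\dots,a_j$ at most once each, and hence exactly once by minimality. By Lemma \ref{chords}, any two of these curves can be made to meet at most once. Their intersection numbers vanish, so they are then disjoint, and the vertical annuli over them can replace $A_1,\dots,A_j$. By induction we may assume that the $A_i$ are pairwise disjoint, and likewise the $A_i'$.

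Now apply Lemmas \ref{vertical} and \ref{chords} to $\bigcup A_i$ and $\bigcup A_i'$. We obtain a diagram $D$ and curves $a_i,a_i'$ that each meet $D$ once. The curves $a_i$ and $a_i'$ meet in one point, and all other pairs are disjoint. A regular neighborhood of $a_i\cup a_i'$ is a one-holed torus, in which $D$ consists of two disjoint arcs with interlaced endpoints. Replace each of these tori by a disc containing one virtual crossing. The result is a diagram of $K$ on the sphere with $g$ virtual crossings, so (i) holds.
\end{proof}

\begin{corollary}\label{sharp}
If $v(K)\le g(K)+1$, then $\nu(K)=v(K)$. In particular, this holds whenever $v(K)\le2$.
\end{corollary}

\begin{proof}
If $v(K)=g$, use Theorem \ref{main}. If $v(K)=g+1$, then $\nu(K)\ne g$ by Theorem \ref{converse}.
\end{proof}

The Thurston norm is computable \cite[\S6]{FV}. One can therefore search the representatives of $K$ for one with nondegenerate norm, and then test (iii) on the finitely many integral classes of norm one. So it is decidable whether $v(K)=g(K)$, and in particular whether $v(K)=1$.

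\section{Virtual links of genus one}\label{s6}

In this section $\Si=\RR^2/\ZZ^2$. We identify $H_1(\Si;\RR)$ with $\RR^2$, so that $x\cdot y$ is the determinant. Recall that the polygon $\sum_i[0,e_i]$ has area $\sum_{i<j}|e_i\cdot e_j|$. We start with a way of drawing toroidal diagrams in the sphere.

\begin{lemma}\label{pillow}
Let $G\subset\Si$ be an embedded graph whose edges are straight segments with vectors $f_i$. Let $D$ be a diagram near $G$ with $m_i$ parallel strands along the $i$-th edge and with all crossings in small discs about the vertices. Then $D$ has the Gauss diagram of a planar diagram with at most $\sum_{i<j}m_im_j|f_i\cdot f_j|$ virtual crossings.
\end{lemma}

\begin{proof}
For $\theta\in\Si$, the quotient of $\Si$ by the involution $x\mapsto\theta-x$ is a sphere. Away from four points, the quotient map is an orientation-preserving local homeomorphism. The double points of the image of $G$ correspond to pairs $x,y\in G$ with $x+y=\theta$. For generic $\theta$, no such pair has $x=y$, involves a vertex, or lies on parallel edges.

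The addition map on the product of the $i$-th and $j$-th edges has Jacobian $|f_i\cdot f_j|$. So this is the average over $\theta$ of the number of double points between these two edges. Choose a generic $\theta$ for which the count weighted by $m_im_j$ is at most its average. Isotope $D$ close to $G$, take its image, and declare the new crossings virtual.
\end{proof}

\begin{theorem}\label{torus}
If $g(K)=1$, then $\area\cA_K\le\nu(K)$ and
$$\area\cA_K\le\area W_K\le v(K)\le\tfrac43\area W_K.$$
\end{theorem}

\begin{proof}
For the lower bounds, by Propositions \ref{key} and \ref{contain} it is enough to show that $\area F_E\le k$ for every $k$-marked diagram $E$. Schrijver's theorem \cite{Sch} states that the edges of an Eulerian graph on a closed orientable surface can be partitioned into closed walks $C_i$ with the following property. For each closed curve $c$, the least number of intersections of the graph with a curve that is homotopic to $c$ and avoids the vertices is the sum of the geometric intersection numbers of $c$ with the $C_i$.

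On the torus this sum is $\sum_i|c\cdot C_i|$. As in the first step of Lemma \ref{dual}, it follows that $|c\cdot(2x-[E])|\le\sum_i|c\cdot C_i|$ for all $x\in F_E$ and all $c$. So $F_E$ lies in a translate of $\sum_i[0,C_i]$. The area of this polygon is $\sum_{i<j}|C_i\cdot C_j|$, which is at most $k$ by Lemma \ref{two}(ii).

For the upper bound, let $w(a)\ge1$ be the least number of points in which a simple closed curve in the primitive class $a$ meets a diagram of $L$. We claim that
\begin{equation}\label{stretch}
v(K)\,|a\cdot b|\le w(a)\,w(b)\qquad\text{for all primitive }a,b.
\end{equation}
We may assume that $d=|a\cdot b|>0$. Lemma \ref{vertical} provides a single diagram $D$ and curves in the classes $a$ and $b$ that meet it in at most $w(a)$ and $w(b)$ points. If the two curves bound a bigon, take an innermost one and replace the side that meets $D$ more often by a parallel copy of the other side. After finitely many steps the curves meet $d$ times, and after an isotopy they are straight.

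They now cut $\Si$ into $d$ parallelograms with sides $a/d$ and $b/d$. Shrink the part of $D$ in each parallelogram to a small disc about its center. Lemma \ref{pillow} applies, with at most $w(a)$ strands of vector $\pm b/d$ and at most $w(b)$ strands of vector $\pm a/d$. It gives $v(K)\le w(a)w(b)\,d/d^2$, which is \eqref{stretch}.

A multicurve in the class $ma$ has at least $m$ components parallel to $a$. So, by Lemma \ref{dual},
$$2W_K-\ell=\{x\mid\ |\zeta\cdot x|\le1\text{ for all }\zeta\in Z\},$$
where $Z$ is the closed convex hull of the points $a/w(a)$. By \eqref{stretch} and bilinearity, $|\zeta_1\cdot\zeta_2|\le1/v(K)$ for all $\zeta_1,\zeta_2\in Z$.

Every centrally symmetric convex body in the plane lies in a parallelogram of at most $\frac43$ its area \cite{Bab,PS}, and the parallelogram may be taken concentric with the body. Write such a parallelogram for $2W_K-\ell$ as $\{x\mid\ |\zeta_1\cdot x|\le1,\ |\zeta_2\cdot x|\le1\}$. Then $\zeta_1,\zeta_2\in Z$ by the bipolar theorem, and the parallelogram has area $4/|\zeta_1\cdot\zeta_2|\ge4v(K)$. Thus $4v(K)\le\frac43\cdot4\area W_K$.
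\end{proof}

The next result shows that the area cannot be replaced by a larger function of the polygon.

\begin{theorem}\label{realize}
For every centrally symmetric lattice polygon $P$ there is a virtual knot $K$ of genus one such that $\cA_K=W_K$ is a translate of $P$ and $v(K)=\nu(K)=\area P$.
\end{theorem}

\begin{proof}
After a translation, $P=\sum_i[0,e_i]$ with the $e_i$ primitive. Take straight closed curves in the classes $e_i$, in general position, and make all crossings positive. Let $\rho$ be the one-dimensional representation over $\QQ(t)$ that sends meridians to $t$ and $\pi_1\Si$ to $1$. At $t=1$ we have $\Delta^\rho=\prod_i(1-z^{e_i})$. So $z^h$ occurs in $\Delta^\rho$ for every vertex $h$ of $P$.

Replace a crossing between two different components by $m$ positive half-twists. The $2\times2$ Burau matrix of the crossing has eigenvalues $1$ and $-t$, so its $m$-th power is $\pi_1+(-t)^m\pi_2$, where $\pi_2$ has rank one. The new polynomial therefore has the form $\Delta_1+(-t)^m\Delta_2$, with $\Delta_1$ and $\Delta_2$ independent of $m$. The coefficient of each vertex of $P$ is nonzero for $m=1$, so it vanishes for at most one $m$. Choose an even $m$ for which none of these coefficients vanishes. This merges the two components. Repeating the step, we arrive at a knot.

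By Proposition \ref{support}, $P\subset F_D$ for every diagram $D$ of this knot. So all its diagrams are cellular, it is minimal, and $P\subset\cA_K$. Lemma \ref{pillow} gives $v(K)\le\sum_{i<j}|e_i\cdot e_j|=\area P$. Theorem \ref{torus} now forces equality throughout.
\end{proof}

\begin{example}
In this construction take $m$ copies of each of $\pm(1,0)$ and $\pm(0,1)$. The resulting knot has $\ell=0$, so by Proposition \ref{compare} no polynomial $\wh H^\varrho_K$ involves $q$. On the other hand, $\nu(K)=v(K)=4m^2$.
\end{example}

\begin{example}\label{hexagon}
We show that the constant $\frac43$ is attained. Let $\Theta\subset\Si$ be a theta graph whose complement is a disc. Its three simple cycles have pairwise intersection numbers $\pm1$. Realize them as knots $C_1,C_2,C_3$, with two strands along each edge of $\Theta$ and with all crossings in small discs about the two vertices. In each of these discs add a closed component that has nonzero linking number with each of the three arcs there. Call these components $c$ and $c'$, and call the resulting link $K$. All diagrams of this link are connected and carry $H_1(\Si)$, so they are cellular.

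For each edge of $\Theta$ there is a closed curve that crosses only that edge, and it meets the diagram twice. By Lemma \ref{dual}, $W_K$ lies in a lattice image of a translate of the hexagon $\{|x_1|,|x_2|,|x_1+x_2|\le1\}$. So $\area W_K\le3$.

Suppose that $v(K)\le3$, and let $D$ be the marked diagram of Proposition \ref{key}. Since $C_i\cdot C_j\neq0$, each of the three pairs $\{C_i,C_j\}$ carries a marked pair. Hence there are exactly three marked pairs, and no marked point lies on $c$ or $c'$.

Let $\Theta_2$ be $\Theta$ with its edges doubled, and label each of the six edges by the knot $C_i$ that runs along it. In the universal cover, each lift of $c$ or $c'$ links one lift of each $C_i$, and so crosses it in the lift of $D$. Choose such crossings equivariantly. Send the vertices of $\Theta_2$ to points of $c$ and $c'$. Send an edge labeled $C_i$ to the path whose lift runs along a lift of $c$ to the chosen crossing, then along the lift of $C_i$ to the chosen crossing with the appropriate lift of $c'$, and then along that lift. This defines a map $\Theta_2\to D$ homotopic to the natural map $\Theta_2\to\Si$.

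The two edges labeled $C_i$ together run once around $C_i$. So each marked point on $C_i$ has odd coefficient in exactly one of these two edges, and we assign the point to that edge. There are eight copies of $\Theta$ in $\Theta_2$, and each contains two cycles with odd intersection number. By \eqref{mark}, each copy contains both of the edges assigned to some marked pair. But two distinct edges lie together in at most two copies, and $3\cdot2<8$. This contradiction shows that $v(K)\ge4$. By Theorem \ref{torus}, $v(K)=4$ and $\area W_K=3$.
\end{example}

\section{The limits of the Alexander body}\label{s7}

In this section we show that, once $\nu(K)>g(K)$, no upper bound for $v(K)$ in terms of $\nu(K)$ and $g(K)$ is possible.

\begin{theorem}\label{limit}
For every $m\ge1$ there is a virtual link $K_m$ of genus one with $\nu(K_m)=2$, $\area\cA_{K_m}\le2$ and $v(K_m)=2m$.
\end{theorem}

\begin{proof}
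Let $a$ and $b$ be straight curves in the classes $(1,0)$ and $(0,1)$. Let $J$ be a Whitehead double of $a$, and let $D_1$ be the diagram of $J\cup b$ in which $b$ passes over the two strands of $J$. By Lemma \ref{dual}, $F_{D_1}$ lies in the rectangle $P=[-1,1]\times[0,1]$. Let $K_m$ be obtained by replacing $J$ with $m$ coherently oriented parallel copies inside a tube $N$ about $J$.

Consecutive lifts of $J$ to the universal cover have linking number $\pm1$. So in every diagram each copy of $J$ has a self-crossing that splits it into two closed walks, with classes $a$ and $-a$. Hence every diagram is cellular. Proposition \ref{key} and Lemma \ref{two}(ii), applied to these $2m$ walks and $b$, give $v(K_m)\ge2m$. The reverse inequality follows from \eqref{stretch}.

We claim that $\cA_{K_m}\subset P$. The class dual to $a$ has norm at most one. A vertical torus parallel to $b\times S^1$ meets $N$ in two discs of opposite sign. Tubing it along $\partial N$ gives a closed surface of genus two in $M$, so the class dual to $b$ has norm at most two. Thus $T_{K_m}\subset P$.

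To treat $\Delta^\rho$, take the parallel of $D_1$ and eliminate the edges inside each block of crossings. For each edge of $J$ there are then $m$ meridians $y_1,\dots,y_m$. Replace $y_1$ by their product $Y$, which is a meridian of $N$. This conjugates $B$. The generators $Y$ and the meridians of $b$ satisfy the relations \eqref{wirt} of $D_1$, and each remaining $y_i$ is conjugated only by these generators and by the $\ga_e$. So $I-B$ is block triangular.

One diagonal block is the matrix of $D_1$ for the restriction of $\rho$ to the exterior of $N\cup b$. Each of the other blocks follows one strand around $J$, and has determinant $\det(I-Az^{[J]})$ for a matrix $A$ over $\FF$. This is a constant because $[J]=0$. By Proposition \ref{support} applied to $D_1$, all the points $h/n$ lie in $P$. This proves the claim.

The diagram formed by three straight curves in the classes $a,-a,b$ has flow polytope $P$, and it is $2$-marked by Lemmas \ref{pillow} and \ref{planar}. So $\nu(K_m)\le2$. Theorem \ref{converse} excludes $\nu(K_m)=1$.
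\end{proof}

\subsection*{Concluding Remarks}

The results above do not give an algorithm for $v(K)$, and we do not know whether one exists, even in genus one. Nor do we claim that $\nu(K)$ dominates the bounds that come from bracket polynomials or parity.

The proof of Theorem \ref{main} shows that $\frac12|(2x-\ell)\cdot(2y-\ell)|\le v(K)$ for all $x,y\in W_K$, in every genus. It would be interesting to know whether the maximum of the left side determines $v(K)$ up to a factor depending only on $g(K)$, as it does for $g(K)=1$ by Theorem \ref{torus}. Our argument does not extend directly, because Lemma \ref{vertical} straightens only two systems of annuli at a time.

\end{document}
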